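# A mixed precision algorithm for the square root of an arbitrary positive semidefinite matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterative refinement can recover the square root of a symmetric positive definite matrix $A$ to working precision from a spectral decomposition computed in lower precision. The existing analysis, due to Gao, Kressner, and Shao, requires $\kappa_2(A)$ to be well below the reciprocal of the lower unit roundoff $u_l$, and it assumes that the iterates stay bounded. We first find the sharp threshold for their method. With no boundedness assumption, it converges until the backward error of the decomposition approaches $\frac34\lambda_{\min}(A)$, and the constant $\frac34$ is optimal. We then remove the conditioning assumption altogether. If the computed eigenvalues are shifted, the same refinement loop returns a backward stable square root of every positive semidefinite matrix, singular or not. Its rate depends on $u_l\kappa_2(A)$ in a way that is optimal for such iterations. With a start based on a Cholesky factor, the number of steps is bounded independently of $A$ and of the precisions whenever the working unit roundoff is at least of order $u_l^2$.

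**Key words.** Matrix square root, mixed precision computation, iterative refinement, inexact Newton method, backward stability

**MSC codes.** 65F60, 65F45, 65G50

## 1. Introduction

The square root is one of the most frequently computed matrix functions. In statistics and optimization its argument is usually symmetric and often close to singular. For a symmetric positive semidefinite $A\in\mathbb R^{n\times n}$ there is exactly one symmetric positive semidefinite $X$ with $X^2=A$, the *principal square root* $A^{1/2}$.

The standard direct approach is the Schur method [5], which for symmetric matrices amounts to a spectral decomposition. An alternative is to take the symmetric polar factor of a Cholesky factor of $A$ [13, Section 6.8].

Among iterative approaches, the simplified forms of Newton's method rely on commutativity and can be unstable [11]. The linearly convergent binomial and Visser iterations, and their connection with the Mandelbrot set, are described in [13, Section 6.8]; see [4] for recent work on singular M-matrices. Jain, Jin, Kakade, and Netrapalli [15] proved that gradient descent on $\|A-X^2\|_F^2$ converges globally for positive definite $A$ and tolerates small absolute errors. Their iteration count grows like $\kappa_2(A)^{3/2}$.

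Mixed precision refinement factorizes in a lower precision, with unit roundoff $u_l$, and corrects with residuals formed in the working precision, with unit roundoff $u$. See [6] for linear systems and [9] for Sylvester equations. For ill-conditioned positive definite linear systems, shifting the matrix before factorizing it goes back to Riley [17]. It has been used in low precision by Higham and Pranesh [14] and by Nagy and Onisk [16].

Gao, Kressner, and Shao [10] introduced such a refinement for the matrix square root, using Newton's method with a frozen Jacobian. Let $\gamma_{\rm eig}=O(n^2u_l)$ bound the backward error of the lower precision eigensolver, and let $\lambda=\lambda_{\min}(A)$. Their main theorem [10, Section 3.2] assumes that the iterates are bounded and that

$$
n^{1/2}\gamma_{\rm eig}\|A^{-1}\|_2\|A\|_F\le \tfrac1{52}. \tag{1.1}
$$

It also imposes a second bound on $u_l\kappa_2(A)$, and a third condition that amounts to $nu\operatorname{tr}A\lesssim\lambda$. The conclusion is linear convergence, up to an error of about $16nu\operatorname{tr}(A)/\sqrt\lambda$. Their experiments show divergence once $\kappa_2(A)$ is of order $1/u_l$. We know of no later improvement of this theorem.

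In this work we ask how far the condition number really limits the method. We prove three results.

1. For the algorithm of [10], the boundedness assumption is unnecessary, and (1.1) can be replaced by $\gamma_{\rm eig}\kappa_2(A)\le\frac34-o(1)$ as $u_l\to0$. The constant $\frac34$ is optimal (Theorem 3.8 and Proposition 3.13).
2. After a shift of the computed eigenvalues, no assumption on $\kappa_2(A)$ is needed. The algorithm is backward stable for every positive semidefinite matrix. Under the third condition of [10], up to a constant, it attains the limiting accuracy of [10]. The rate is $1-c_n(1+u_l\kappa_2(A))^{-1/2}$, and this dependence on $u_l\kappa_2(A)$ is optimal (Theorem 3.10 and Proposition 3.14).
3. If the lower precision decomposition is applied to a Cholesky factor, then $u_l$ is replaced by $u_l^2+u$ in this rate. When $u\gtrsim u_l^2$, the number of steps is bounded in terms of $n$ alone (Theorem 3.10 and Remark 3.11).

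Section 2 describes the algorithm. Section 3 contains the convergence analysis, the rounding error analysis, and the lower bounds.

Throughout, $A$ is real symmetric positive semidefinite, $X=A^{1/2}$, and $\lambda=\lambda_{\min}(A)$. We write $\preceq$ for the semidefinite order and set $\mathcal L_Z(M)=ZM+MZ$. For a shift $\delta\ge0$ with $\lambda+\delta>0$, we put

$$
A_\delta=A+\delta I,\qquad Z_\delta=A_\delta^{1/2},\qquad \tau=\sqrt{\lambda/(\lambda+\delta)}.
$$

## 2. Shifted mixed precision algorithms for matrix square roots

The method of [10] computes $Z=QSQ^\top\approx A^{1/2}$ in lower precision, with $S$ diagonal. It then iterates

$$
X_{k+1}=X_k+\mathcal L_Z^{-1}(A-X_k^2),\qquad X_0=Z. \tag{2.1}
$$

We keep this loop and change only the way $Z$ is obtained.

### 2.1. Shifting the frozen Jacobian

For scalars, $\sqrt a$ is an attracting fixed point of $x\mapsto x+(a-x^2)/(2z)$ exactly when $z>\sqrt a/2$. Underestimating a small eigenvalue can therefore destroy convergence, whereas overestimating it only slows convergence down. As in [14, 17], we add a shift $\delta$ that dominates the error in the computed eigenvalues. The residual is still formed with $A$, so the limit does not change.

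The difficulty lies in the analysis. When $\lambda\ll\delta$, the Newton–Kantorovich condition holds at $Z_\delta$ with a margin of only about $\lambda$, far below the lower precision errors. The iterates do not commute with $A$, and they approach the boundary of the semidefinite cone, beyond which the iteration can diverge.

### 2.2. Starting from a Cholesky factor

If $A_\delta=C^\top C$ and $C=PSQ^\top$ is a singular value decomposition, then $Z_\delta=QSQ^\top$. Computing this decomposition in lower precision perturbs $Z_\delta$ by only $O(u_l)\|Z_\delta\|_2$, whatever the conditioning. A shift of order $(u_l^2+u)\|A\|_2$ will then suffice. The Cholesky factorization is done in working precision and costs less than one residual.

### 2.3. Main algorithm

With start (S) and $\delta=0$, the following is the algorithm of [10] for positive definite matrices.

**Algorithm 2.1.** *Input:* $A$, a shift $\delta\ge0$, and a threshold $\mathtt{tol}$.

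1. Obtain $Q$ and $S=\operatorname{diag}(s_i)$ in one of two ways.
   - **(S)** Compute $A=Q\Lambda Q^\top$ and $S=(\Lambda+\delta I)^{1/2}$ in lower precision.
   - **(C)** Compute $A+\delta I=C^\top C$ in working precision. Compute the singular values $S$ and the right singular vectors $Q$ of $C$ in lower precision.
2. Form $X_0=QSQ^\top$ in lower precision.
3. For $k=0,1,\dots$:
   - Form $R=A-X_k^2$ in working precision. If $\|R\|_F\le\mathtt{tol}$, return $X_k$.
   - In lower precision, form $R\leftarrow Q^\top RQ$, then $y_{ij}=r_{ij}/(s_i+s_j)$, then $QYQ^\top$.
   - Add $X_{k+1}=X_k+QYQ^\top$ in working precision.

Only one triangle of each symmetric matrix is computed, so all iterates are exactly symmetric.

## 3. Convergence and accuracy analysis

We treat the refinement as an inexact Newton method in the sense of [8]. We study sequences of symmetric matrices with

$$
\mathcal L_Z(X_{k+1}-X_k)=R_k+F_k,\qquad R_k=A-X_k^2, \tag{3.1}
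$$

where $F_k$ is a perturbation. Sections 3.1 and 3.2 prove convergence for all sufficiently small $F_k$. Section 3.3 shows that rounding errors are small enough, and Section 3.4 gives the lower bounds.

We use four standard facts.

- **(F1)** If $Z\succ0$, then $\mathcal L_Z^{-1}(M)=\int_0^\infty e^{-tZ}Me^{-tZ}\,dt$. Hence $\mathcal L_Z^{-1}$ preserves $\preceq$, and its norm is at most $1/(2\lambda_{\min}(Z))$ for both $\|\cdot\|_2$ and $\|\cdot\|_F$.
- **(F2)** If $0\preceq M\preceq N$, then $M^{1/2}\preceq N^{1/2}$ [3, Chapter V].
- **(F3)** If $M,N\succ0$, then in both norms $\|M^{1/2}-N^{1/2}\|\le\|M-N\|/(\lambda_{\min}(M)^{1/2}+\lambda_{\min}(N)^{1/2})$ [13, Theorem 6.2].
- **(F4)** For square $M$ and $N$, $\|(M^\top M)^{1/2}-(N^\top N)^{1/2}\|_F\le\sqrt2\,\|M-N\|_F$ [2].

### 3.1. Convergence analysis without a shift

Near the threshold, the iteration map need not be a contraction at the first iterates. We compare consecutive residuals instead, and a completed square then yields the constant $\frac34$.

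**Theorem 3.1.** *Let $A,Z\succ0$ satisfy $\|Z^2-A\|_2\le(\frac34-\sigma)\lambda$ with $0<\sigma\le\frac14$. Let $\{X_k\}$ satisfy (3.1) with $\|X_0-Z\|_2\le\sqrt\lambda/8$. Suppose that $0\le\omega\le\sigma\lambda/10$ and*

$$
\|F_k\|_F\le\frac{\sigma\sqrt\lambda}{16\sqrt n}\|X_{k+1}-X_k\|_F+\omega\qquad\text{whenever }\|X_k\|_F\le\tfrac32\|X\|_F.
$$

*Then $0\prec X_k\preceq\frac32X$ for all $k$. For $k\ge1$,*

$$
\sqrt\lambda\,\|X_k-X\|_F\le\|R_k\|_F\le5\sqrt n\,\lambda\bigl(1-\tfrac45\sigma\bigr)^k+5\omega/\sigma. \tag{3.2}
$$

*Proof.* Scale so that $\lambda=1$. Write

$$
\mathcal L=\mathcal L_Z,\quad G=Z^2-A,\quad W=Z-X,\quad W_k=Z-X_k,\quad \Delta_k=X_{k+1}-X_k,\quad f_k=\|F_k\|_F.
$$

Since $A\succeq I$,

$$
\tfrac{1+4\sigma}{4}A\preceq Z^2\preceq\tfrac74A. \tag{3.3}
$$

Thus $\frac12I\preceq Z\preceq\frac43X$. It follows that $\mathcal L^{-1}$ has norm at most $1$ and that $\mathcal L^{-1}(I)=\frac12Z^{-1}\preceq I$. By (F3), $\|W\|_2\le\frac12$. Expanding squares gives

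$$
R_k=\mathcal L(W_k)-G-W_k^2,\qquad \mathcal L(W_{k+1})=G+W_k^2-F_k,\qquad \mathcal L(W)=G+W^2. \tag{3.4}
$$

*Step 1: an invariant region.* We show by induction that

$$
\|W_k\|_2\le\tfrac34,\qquad \tfrac14Z\preceq X_k\preceq\tfrac32X. \tag{3.5}
$$

For $k=0$ this follows from $\|W_0\|_2\le\frac18$. Assume (3.5) for some $k$. The bound on $F_k$ then applies. Since $\|\Delta_k\|_F\le\|\mathcal L^{-1}(R_k)\|_F+f_k$ and $\sigma/16\le1/64$,

$$
f_k\le\frac{64}{63}\Bigl(\frac{\sigma}{16\sqrt n}\|\mathcal L^{-1}(R_k)\|_F+\omega\Bigr). \tag{3.6}
$$

By (3.4), $\|\mathcal L^{-1}(R_k)\|_2\le\frac34+\frac34+\frac9{16}=\frac{33}{16}$. Hence $f_k\le\sigma/4\le\frac1{16}$.

It follows that $G+W_k^2-F_k\succeq-\frac34I$, so $W_{k+1}\succeq-\frac34I$. Moreover, $X_{k+1}-X=\mathcal L^{-1}(W^2-W_k^2+F_k)$, so

$$
X-\tfrac5{16}Z^{-1}\preceq X_{k+1}\preceq X+\tfrac5{16}I.
$$

The right side is at most $\frac32X$. The left side is at least $X-\frac58I\succeq\frac38X\succeq\frac14Z$. Finally,

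$$
\bigl(Z+\tfrac5{16}Z^{-1}\bigr)^2\preceq Z^2+\tfrac{65}{64}I\preceq A+2I\preceq\bigl(X+\tfrac34I\bigr)^2.
$$

By (F2), $W_{k+1}\preceq Z+\frac5{16}Z^{-1}-X\preceq\frac34I$. This proves (3.5).

*Step 2: contraction.* Let $V_k=(W_k+W_{k+1})/2$. Then $X_{k+1}^2-X_k^2=\mathcal L_{Z-V_k}(\Delta_k)$, and hence

$$
R_{k+1}=\mathcal L_{V_k}(\Delta_k)-F_k,\qquad \Delta_k=\mathcal L^{-1}(R_k+F_k).
$$

By (3.5), $V_k\preceq\frac34Z\preceq(1-\sigma)Z$. In the other direction, (3.4) and (3.3) give

$$
2\mathcal L(V_k)=(Z+W_k)^2-A-F_k\succeq-(1+\sigma)A\succeq-\frac{4(1+\sigma)}{1+4\sigma}Z^2\succeq-4(1-\sigma)Z^2.
$$

Since $\mathcal L^{-1}(Z^2)=Z/2$, we get $V_k\succeq-(1-\sigma)Z$. Therefore the operator $\mathcal L^{-1/2}\mathcal L_{V_k}\mathcal L^{-1/2}$, which is self-adjoint for the Frobenius inner product, has norm at most $1-\sigma$.

Put $r_k=\|\mathcal L^{-1/2}(R_k)\|_F$, so that $\|\mathcal L^{-1}(R_k)\|_F\le r_k\le\|R_k\|_F$. By (3.6), $f_k\le\sigma r_k/15+1.02\,\omega$. Using also $\|V_k\|_2\le\frac34$, we obtain

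$$
r_{k+1}\le(1-\sigma)r_k+2f_k\le\bigl(1-\tfrac45\sigma\bigr)r_k+2.04\,\omega,
$$

$$
\|R_{k+1}\|_F\le\tfrac32r_k+\tfrac52f_k\le1.55\,r_k+2.55\,\omega.
$$

As $\|\Delta_0\|_2\le\frac78$, we have $r_1\le\|R_1\|_F\le\frac32\|\Delta_0\|_F+f_0\le2\sqrt n$. Thus $r_k\le2\sqrt n(1-\frac45\sigma)^{k-1}+2.55\,\omega/\sigma$. The second inequality in (3.2) follows, because $1-\frac45\sigma\ge\frac45$. The first inequality is (F3). ∎

**Remark 3.2.** The rate in (3.2) is intended for the edge of the admissible range. Let $\theta=\|Z^2-A\|_2/\lambda$. By (F2), $(1+\theta)^{-1/2}Z\preceq X\preceq(1-\theta)^{-1/2}Z$. The asymptotic rate of the exact iteration is therefore at most $(1-\theta)^{-1/2}-1$, which is about $\theta/2$ for small $\theta$.

### 3.2. Convergence analysis with a shift

We compare the perturbed iterates with the unperturbed ones, which commute with $A$. Define

$$
t_0=1,\qquad t_{k+1}=t_k-t_k^2/2.
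$$

Since $1/t_{k+1}\ge1/t_k+\frac12$, we have $t_k\le2/(k+2)$. Also $t_1=\frac12$, and $\sum_{k\ge1}t_k^2=2t_1=1$ by telescoping.

**Lemma 3.3.** *Let $\delta>0$, let $\{\bar X_k\}$ be generated by (2.1) with $Z=Z_\delta$, and let $\bar R_k=A-\bar X_k^2$. Then $\bar X_k$ is diagonal in any orthonormal eigenbasis of $A$, and*

$$
\max\{t_k,\tau\}Z_\delta\preceq\bar X_k\preceq Z_\delta,\qquad \bar X_{k+1}\preceq\bar X_k,
$$

$$
\|\bar R_k\|_2\le\delta\min\{t_k^2,(1-\tau)^k\},\qquad \|\bar X_k-X\|_2\le\sqrt\delta\,(1-\tau)^k.
$$

*Proof.* Fix an eigenvalue $a$ of $A$, and put $z=\sqrt{a+\delta}$ and $b=\sqrt a/z\ge\tau$. The corresponding entry of $\bar X_k$ is $x_k=zy_k$, where

$$
y_0=1,\qquad y_{k+1}=y_k-(y_k^2-b^2)/2.
$$

This map is increasing on $[0,1]$, fixes $b$, and dominates $y-y^2/2$. Hence $y_k$ is nonincreasing and $y_k\ge\max\{t_k,b\}$. The last two bounds follow by induction from $x_0^2-a=\delta$, $x_0-\sqrt a\le\sqrt\delta$, and the identities

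$$
x_{k+1}^2-a=(x_k^2-a)\Bigl(1-\frac{y_k+y_{k+1}}2\Bigr),\qquad t_{k+1}^2=t_k^2\Bigl(1-\frac{t_k+t_{k+1}}2\Bigr),
$$

$$
x_{k+1}-\sqrt a=(x_k-\sqrt a)\Bigl(1-\frac{y_k+b}2\Bigr).\qquad∎
$$

If $A$ is singular, then $\lambda_{\min}(\bar X_k)$ decays like $1/k$. The deviation from $\bar X_k$ must decay at least as fast, even though a fixed relative error is made in every step. We measure it by a quadratic energy, as is done for gradient descent with relative errors [7, Section 5]. Here, however, the energy changes with $k$, and we have to prove that it decays like $k^{-3}$.

**Theorem 3.4.** *Let $A\succeq0$ and $\delta>0$. Let $\{X_k\}$ satisfy (3.1) with $Z=Z_\delta$, $\|X_0-Z_\delta\|_F\le\sqrt\delta/8$, and $\|F_0\|_F\le\delta/15$. Suppose that $0\le\omega\le\tau^2\delta/60$ and that, for $k\ge1$,*

$$
\|F_k\|_F\le\frac{\|R_k\|_F}{60\sqrt n}+\omega\qquad\text{whenever }\|X_k\|_F\le\tfrac32\|Z_\delta\|_F.
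$$

*Then $X_k\succ0$ and $\|X_k\|_F\le\frac98\|Z_\delta\|_F$ for all $k$. If $\lambda>0$, then for $k\ge1$,*

$$
\|X_k-X\|_F\le2\sqrt{n\delta/\tau}\,(1-\tau/3)^k+2.1\,\omega/\sqrt\lambda. \tag{3.7}
$$

*If $\omega=0$, then for $K\ge3$,*

$$
\|R_K\|_F\le2\sqrt n\,\delta\,(1-\tau/3)^K,\qquad \min_{1\le k\le K}\|R_k\|_F\le\frac{20\sqrt n\,\delta}{(K+2)^2}. \tag{3.8}
$$

*Proof.* Scale so that $\delta=1$, and work in an eigenbasis of $A$. Write $Z_\delta=\operatorname{diag}(z_i)$ and $\bar X_k=\operatorname{diag}(x_{k,i})$. Set

$$
D_k=X_k-\bar X_k,\qquad B_k=\mathcal L_{Z_\delta}(D_k),\qquad P_k=\mathcal L_{\bar X_k}(D_k),\qquad e_k=\operatorname{tr}(B_kP_k).
$$

Corresponding entries $b$ of $B_k$ and $p$ of $P_k$ are related by $p=hb$, where $h=(x_{k,i}+x_{k,j})/(z_i+z_j)$. Thus $e_k=\sum hb^2$, where this sum and similar ones below run over all entries.

Fix $\mu\in[0,\tau]$ with $\omega\le\mu^2/60$, and let $m_k=\max\{t_k,\mu\}$. By Lemma 3.3, each $h$ lies in $[m_k,1]$ and is nonincreasing in $k$. Since $z_i^2\ge1+\lambda$,

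$$
m_ke_k\le\|P_k\|_F^2\le e_k,\qquad \|D_k\|_F^2\le\frac{e_k}{4(1+\lambda)m_k}. \tag{3.9}
$$

Subtracting the unperturbed iteration from (3.1) gives

$$
R_k=\bar R_k-P_k-D_k^2,\qquad B_{k+1}=B_k-P_k+N_k,\qquad N_k=F_k-D_k^2. \tag{3.10}
$$

*Step 1: the iterates stay close to $\bar X_k$.* We claim that

$$
e_k\le m_k^3/16\qquad(k\ge1). \tag{3.11}
$$

Because $\bar X_0=Z_\delta$, we have $P_0=B_0$ and hence $B_1=N_0$. So $e_1\le(\frac1{15}+\frac1{64})^2\le\frac1{128}\le m_1^3/16$.

Assume (3.11) for some $k\ge1$, and write $m=m_k$. By (3.9), $\|D_k\|_F\le m/8$. Since $mI\preceq\bar X_k\preceq Z_\delta$, it follows that $X_k\succ0$ and $\|X_k\|_F\le\frac98\|Z_\delta\|_F$. The same two properties hold for $X_0$ by hypothesis. In particular, the bound on $F_k$ applies.

Next, (3.9) and (3.11) give $e_k=e_k^{1/2}e_k^{1/2}\le m\|P_k\|_F/4$, and so $\|D_k\|_F^2\le\|P_k\|_F/16$. Consequently,

$$
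\|R_k\|_F\le\sqrt n\,\|\bar R_k\|_2+\tfrac{17}{16}\|P_k\|_F,\qquad \|N_k\|_F\le\tfrac1{12}\|P_k\|_F+g_k, \tag{3.12}
$$

where $g_k=\|\bar R_k\|_2/60+\omega\le m^2/30$.

Let $\nu$ denote the entry of $N_k$ that corresponds to $b$ and $p$. Using $2p\nu\le p^2/4+4\nu^2$, we find

$$
h(b-p+\nu)^2=hb^2-(2-h)p^2+2(1-h)p\nu+h\nu^2\le hb^2-\bigl(\tfrac74-\tfrac34h\bigr)p^2+4\nu^2.
$$

By (3.12), $4\|N_k\|_F^2\le\frac1{16}\|P_k\|_F^2+8g_k^2$. The weights $h$ do not increase with $k$, so summing over the entries gives

$$
e_{k+1}\le e_k-\sum\bigl(\tfrac{27}{16}-\tfrac34h\bigr)p^2+8g_k^2\le\bigl(1-\psi(m)\bigr)e_k+8g_k^2. \tag{3.13}
$$

Here $\psi(h)=\frac{27}{16}h-\frac34h^2$. On $[0,1]$ this function is increasing and satisfies $\frac{15}{16}h\le\psi(h)<1$.

Since $8g_k^2\le8m^4/900\le\frac{m^3}{16}\cdot\frac m7$, we arrive at

$$
e_{k+1}\le\frac{m^3}{16}\Bigl(1-\psi(m)+\frac m7\Bigr).
$$

If $m=\mu$, then $m_{k+1}=m$ and the bracket is at most $1$. Otherwise $m=t_k\le\frac12$ and $m_{k+1}\ge m(1-m/2)$. In that case

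$$
(1-m/2)^3-\bigl(1-\psi(m)\bigr)=\tfrac3{16}m-\tfrac18m^3\ge\tfrac5{32}m\ge\tfrac17m.
$$

In both cases $e_{k+1}\le m_{k+1}^3/16$. This proves (3.11) and the first assertion.

*Step 2: linear convergence.* Take $\mu=\tau$. Lemma 3.3 gives $\|\bar R_k\|_2^2\le t_k^2(1-\tau)^k$, so (3.13) yields

$$
e_{k+1}\le\bigl(1-\tfrac{15}{16}\tau\bigr)e_k+\tfrac1{225}t_k^2(1-\tau)^k+16\omega^2.
$$

We have $\sum_{k\ge1}t_k^2=1$ and $\frac1{128}+\frac1{225}\le\frac1{81}$. Therefore

$$
e_k\le\tfrac1{81}\bigl(1-\tfrac{15}{16}\tau\bigr)^{k-1}+\frac{256\,\omega^2}{15\,\tau},\qquad\text{and so}\qquad \sqrt{e_k}\le\tfrac16(1-\tau/3)^k+\frac{4.2\,\omega}{\sqrt\tau}.
$$

The terms containing $\omega$ are absent if $\omega=0$. Now (3.7) follows from (3.9), Lemma 3.3, and $\tau\sqrt{1+\lambda}=\sqrt\lambda$. The first bound in (3.8) follows from (3.12), $\|P_k\|_F\le\sqrt{e_k}$, and Lemma 3.3.

*Step 3: a rate independent of $\lambda$.* Let $\omega=0$ and take $\mu=0$. The first inequality in (3.13) gives

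$$
\tfrac{15}{16}\|P_k\|_F^2\le e_k-e_{k+1}+t_k^4/450.
$$

Put $\ell=\lfloor(K-1)/2\rfloor\ge1$ and $t=2/(\ell+2)$. Sum over the $2/t$ indices $k=\ell,\dots,2\ell+1$. For these indices $t_k\le t$, and $e_\ell\le t^3/16$ by (3.11). Hence one of them satisfies

$$
\tfrac{15}{16}\|P_k\|_F^2\le\bigl(\tfrac1{32}+\tfrac1{450}\bigr)t^4,
$$

which gives $\|P_k\|_F\le t^2/5$. By (3.12), $\|R_k\|_F\le\frac54\sqrt n\,t^2$. Since $2\ell+1\le K$ and $t\le4/(K+2)$, the second bound in (3.8) follows. ∎

**Remark 3.5.** The factor $1/\sqrt n$ in the bound on $F_k$ is necessary. Let $A=0$, $\delta=1$, $X_0=I$, and $F_0=0$. Take $F_1=-\operatorname{diag}(1,0,\dots,0)$, whose norm is $4\|R_1\|_F/\sqrt n$. Then $X_2$ has the eigenvalue $-\frac18$, and the exact iteration diverges from there.

### 3.3. Accuracy analysis

We use the standard floating-point model with $u\le u_l$ and without underflow or overflow. Let $\gamma_j=ju/(1-ju)$ and $\gamma_j^l=ju_l/(1-ju_l)$. We take $\delta$ to be representable in lower precision and the norm in the stopping test to be evaluated exactly. From now on, $X_k$ denotes the computed iterate.

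For start (S) we make the same assumption on the eigensolver as [10]:

$$
A+E=\hat Q\hat\Lambda\hat Q^\top,\qquad \|E\|_2\le\gamma_{\rm eig}\|A\|_2,\qquad \|\hat Q^\top\hat Q-I\|_2\le\gamma_{\rm eig}. \tag{3.14}
$$

Let $U$ be the orthogonal polar factor of $\hat Q$, and set $\varepsilon=\max\{\gamma_{\rm eig},\,n\gamma^l_{2n+3}\}$.

For start (C) we assume the usual backward stability of the singular value decomposition [1, Section 4.9]. That is, there are orthogonal $P$ and $U$ with

$$
\hat C+E=P\hat SU^\top,\qquad \|E\|_2\le\gamma_{\rm svd}\|\hat C\|_2,\qquad \|\hat Q-U\|_2\le\gamma_{\rm svd}. \tag{3.15}
$$

Here we set $\varepsilon=\max\{\gamma_{\rm svd},\,n\gamma^l_{2n+3}\}$.

In both cases $\|\hat Q-U\|_2\le\varepsilon$ and $u_l\le\varepsilon/5$, and $\varepsilon$ is bounded by $u_l$ times a polynomial in $n$. We assume $\varepsilon\le1/100$ and define

$$
\tilde Z=U\hat SU^\top,\qquad \xi=7\gamma_{n+1}\operatorname{tr}A_\delta.
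$$

**Lemma 3.6.** *Suppose that $\hat S\succ0$ and $\|\tilde Z\|_2\le\frac32\|Z_\delta\|_2$. Let $Z$ be symmetric, and put*

$$
\eta=13\varepsilon\|\tilde Z\|_2+2\|Z-\tilde Z\|_2.
$$

*Then $\|X_0-Z\|_F\le\sqrt n\,\eta/2$. Whenever $\|X_k\|_F\le\frac32\|Z_\delta\|_F$, the computed residual $\hat R$ satisfies $\|\hat R-R_k\|_F\le\xi$, and (3.1) holds with*

$$
\|F_k\|_F\le\eta\|X_{k+1}-X_k\|_F+\xi.
$$

*Proof.* Let $\varepsilon'=(1+\varepsilon)^3-1\le3.04\,\varepsilon$. Suppose that a matrix $E'$ satisfies the entrywise bound $|E'|\le\gamma^l_{2n+3}|\hat Q|^\top|M||\hat Q|$. Since $\|\,|\hat Q|\,\|_2^2\le n(1+\varepsilon)^2$,

$$
\|\hat Q^\top M\hat Q+E'-U^\top MU\|_F\le\varepsilon'\|M\|_F. \tag{3.16}
$$

The same holds with $\hat Q$ and $U$ transposed. For symmetric $M$ the entrywise bound is symmetric, so it survives copying one triangle to the other. The standard bounds for matrix products [12, Section 3.5] now give $\|X_0-\tilde Z\|_F\le\varepsilon'\|\hat S\|_F$, which implies the first assertion.

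The same product bounds give

$$
\|\hat R-R_k\|_F\le\gamma_{n+1}(\|A\|_F+\|X_k\|_F^2)\le3.25\,\gamma_{n+1}\operatorname{tr}A_\delta.
$$

Converting $\hat R$ to lower precision, forming two products, and dividing by $\hat s_i+\hat s_j$ accumulates at most $2n+3$ roundings. By (3.16), the matrix $\tilde Y=U\hat YU^\top$ therefore satisfies

$$
\mathcal L_{\tilde Z}(\tilde Y)=\hat R+E_1,\qquad \|E_1\|_F\le\varepsilon'\|\hat R\|_F.
$$

Likewise, the back transformation and the update give

$$
\Delta:=X_{k+1}-X_k=\tilde Y+E_2+E_3,\qquad \|E_2\|_F\le\varepsilon'\|\tilde Y\|_F,\qquad \|E_3\|_F\le u\|X_k\|_F.
$$

Hence

$$
F_k=(\hat R-R_k)+E_1+\mathcal L_{\tilde Z}(E_2+E_3)+\mathcal L_{Z-\tilde Z}(\Delta).
$$

Write $z=\|\tilde Z\|_2$. Then $\|\hat R\|_F\le2z\|\tilde Y\|_F/(1-\varepsilon')$ and $\|\tilde Y\|_F\le(\|\Delta\|_F+u\|X_k\|_F)/(1-\varepsilon')$. It follows that

$$
\|E_1\|_F+\|\mathcal L_{\tilde Z}(E_2)\|_F\le\frac{4\varepsilon'z}{(1-\varepsilon')^2}\bigl(\|\Delta\|_F+u\|X_k\|_F\bigr)\le13\varepsilon z\bigl(\|\Delta\|_F+u\|X_k\|_F\bigr).
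$$

Thus $\|F_k\|_F\le\eta\|\Delta\|_F+\|\hat R-R_k\|_F+3uz\|X_k\|_F$. Since $u\le\gamma_{n+1}/2$, the last term is at most $3.375\,\gamma_{n+1}\operatorname{tr}A_\delta$. ∎

**Lemma 3.7.** *For start (S), suppose that $\gamma_{\rm eig}\|A_\delta\|_2<\lambda+\delta$. Then $\hat S\succ0$, and there is $Z\succ0$ with*

$$
\|Z^2-A_\delta\|_2\le\gamma_{\rm eig}\|A_\delta\|_2,\qquad \|\tilde Z-Z\|_2\le4\varepsilon\|Z\|_2.
$$

*Proof.* By (3.14),

$$
\hat Q(\hat\Lambda+\delta I)\hat Q^\top-A_\delta=E+\delta(\hat Q\hat Q^\top-I),
$$

and this matrix has norm at most $\gamma_{\rm eig}\|A_\delta\|_2$. Hence $\hat\Lambda+\delta I\succ0$. Let

$$
\Sigma=(\hat\Lambda+\delta I)^{1/2},\qquad Z=(\hat Q\Sigma^2\hat Q^\top)^{1/2},\qquad Z'=\hat Q\Sigma\hat Q^\top.
$$

Then $(1-\varepsilon)Z^2\preceq Z'^2\preceq(1+\varepsilon)Z^2$, and (F2) gives $\|Z'-Z\|_2\le\varepsilon\|Z\|_2$. Also $\|\hat S-\Sigma\|_2\le2u_l\|\Sigma\|_2$ and $\|\Sigma\|_2\le\|Z\|_2/\sqrt{1-\varepsilon}$. Therefore

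$$
\|\tilde Z-Z'\|_2\le(2\varepsilon+\varepsilon^2+2u_l)\|\Sigma\|_2\le3\varepsilon\|Z\|_2.\qquad∎
$$

We can now treat the algorithm of [10].

**Theorem 3.8.** *Let $A\succ0$ and $0<\sigma\le\frac14$. Suppose that*

$$
\gamma_{\rm eig}\,\kappa_2(A)\le\tfrac34-\sigma,\qquad 500\,\varepsilon\sqrt{n\kappa_2(A)}\le\sigma,\qquad 10\,\xi\le\sigma\lambda.
$$

*Run Algorithm 2.1 with start (S), with $\delta=0$, and without the stopping test. Then its iterates are positive definite and satisfy (3.2) with $\omega=\xi$.*

*Proof.* Take $Z$ from Lemma 3.7. Then $\|Z^2-A\|_2\le(\frac34-\sigma)\lambda$ and $\|Z\|_2\le\frac43\|X\|_2$. Also $\|\tilde Z\|_2\le1.04\|Z\|_2\le\frac32\|X\|_2$. So Lemma 3.6 applies, with

$$
\eta\le29\,\varepsilon\|X\|_2\le\frac{\sigma\sqrt\lambda}{16\sqrt n}.
$$

The hypotheses of Theorem 3.1 follow. ∎

**Remark 3.9.** The second condition in Theorem 3.8 involves only $\sqrt{\kappa_2(A)}$. If $\varepsilon=\gamma_{\rm eig}$, it follows from the first as soon as $\sigma\ge500\sqrt{n\varepsilon}$. For fixed $n$ and $u_l\to0$, the admissible range thus approaches $\gamma_{\rm eig}\kappa_2(A)<\frac34$, provided the third condition holds. That condition involves only the working precision and has a counterpart in [10].

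The main result shows that with a shift no restriction on $A$ remains.

**Theorem 3.10.** *Let $A$ be any symmetric positive semidefinite matrix. Let $\delta>0$ satisfy $\delta\ge200\,n\xi$ and*

$$
\delta\ge1500\sqrt n\,\varepsilon\,\|A_\delta\|_2\ \ \text{for start (S)},\qquad \delta\ge(1500\,n\varepsilon)^2\|A_\delta\|_2\ \ \text{for start (C)}.
$$

*Then Algorithm 2.1 does not break down, and the following statements hold.*

*(i) Let $\mathtt{tol}\ge125\sqrt n\,\xi$ and $\Theta=\sqrt n\,\delta/\mathtt{tol}$. The algorithm stops after at most*

$$
3+\min\Bigl\{\frac3\tau\ln(1+3\Theta),\ 5\sqrt\Theta\Bigr\}
$$

*corrections, where the first entry is $\infty$ if $\tau=0$. Its output is positive definite and equals $(A+\Delta A)^{1/2}$ for a symmetric $\Delta A$ with $\|\Delta A\|_F\le1.01\,\mathtt{tol}$.*

*(ii) If $\lambda\ge125\,\xi$ and the stopping test is omitted, then for all $k\ge1$,*

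$$
\|X_k-A^{1/2}\|_F\le2\sqrt{n\delta/\tau}\,(1-\tau/3)^k+2.2\,\xi/\sqrt\lambda.
$$

*Proof.* We first show that Lemma 3.6 applies with the reference matrix $Z_\delta$ and with

$$
\eta\le\frac{\sqrt\delta}{62\sqrt n}. \tag{3.17}
$$

*Start (S).* Put $w=\varepsilon\|A_\delta\|_2/\sqrt\delta$. Then $\varepsilon\|Z_\delta\|_2\le w\le\sqrt\delta/(1500\sqrt n)$. The matrix $Z$ of Lemma 3.7 satisfies $\|Z\|_2\le1.005\|Z_\delta\|_2$, and $\|Z-Z_\delta\|_2\le w$ by (F3). Hence $\|\tilde Z-Z_\delta\|_2\le5.02\,w$ and $\|\tilde Z\|_2\le1.05\|Z_\delta\|_2$. This gives $\eta\le24w$, which implies (3.17).

*Start (C).* Cholesky factorization succeeds if the matrix, scaled to unit diagonal, has smallest eigenvalue above $n\gamma_{n+1}/(1-\gamma_{n+1})$ [12, Theorem 10.7]. This holds for the rounded $A_\delta$, because $\delta\ge1400\,n\gamma_{n+1}\operatorname{tr}A_\delta$.

The backward error of the factorization is bounded entrywise by $\gamma_{n+1}|\hat C|^\top|\hat C|$ [12, Theorem 10.3]. Including the rounding of $A+\delta I$, we get

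$$
\|\hat C^\top\hat C-A_\delta\|_F\le2\gamma_{n+1}\operatorname{tr}A_\delta\le\frac{\delta}{700\,n}.
$$

By (3.15), $\tilde Z=((\hat C+E)^\top(\hat C+E))^{1/2}$. Also $\varepsilon\|Z_\delta\|_2\le\sqrt\delta/(1500\,n)$. So (F4) and (F3) give

$$
\|\tilde Z-Z_\delta\|_2\le\sqrt{2n}\,\varepsilon\|\hat C\|_2+\frac{\sqrt\delta}{700\,n}\le0.0024\sqrt{\delta/n}.
$$

Thus $\hat S\succ0$, $\|\tilde Z\|_2\le1.003\|Z_\delta\|_2$, and $\eta\le0.014\sqrt{\delta/n}$. This again implies (3.17).

*The perturbations.* Let $\mathcal L=\mathcal L_{Z_\delta}$ and $D_0=X_0-Z_\delta$. Lemma 3.6 gives $\|D_0\|_F\le\sqrt\delta/124$. Suppose that $\|X_k\|_F\le\frac32\|Z_\delta\|_F$. Combining Lemma 3.6 with $\|X_{k+1}-X_k\|_F\le\|\mathcal L^{-1}(R_k)\|_F+\|F_k\|_F/(2\sqrt\delta)$, we obtain

$$
\|F_k\|_F\le\tfrac{124}{123}\bigl(\eta\|\mathcal L^{-1}(R_k)\|_F+\xi\bigr)\le\frac{\|R_k\|_F}{120\sqrt n}+1.01\,\xi. \tag{3.18}
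$$

For $k=0$ we have $R_0=-\delta I-\mathcal L(D_0)-D_0^2$, so $\|\mathcal L^{-1}(R_0)\|_F\le\sqrt{n\delta}$. The first inequality in (3.18) then gives $\|F_0\|_F\le\delta/15$.

*Proof of (ii).* We have $\tau^2\delta\ge\frac12\min\{\lambda,\delta\}\ge62.5\,\xi$. Hence Theorem 3.4 applies with $\omega=1.01\,\xi$, and (3.7) gives the claim.

*Proof of (i).* Let $k_*\le\infty$ be the index at which the algorithm stops. Extend the sequence beyond $k_*$ by exact steps, that is, with $F_k=0$.

If $k<k_*$ and $\|X_k\|_F\le\frac32\|Z_\delta\|_F$, the stopping test has failed, so

$$
\|R_k\|_F>\mathtt{tol}-\xi\ge\max\{124\sqrt n\,\xi,\ 0.99\,\mathtt{tol}\}.
$$

Then (3.18) gives $\|F_k\|_F\le\|R_k\|_F/(60\sqrt n)$. Therefore Theorem 3.4 applies with $\omega=0$. In particular, all iterates are positive definite and obey the norm bound.

For every $K$ with $3\le K<k_*$, the bounds (3.8) now give

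$$
0.99<2\Theta e^{-\tau K/3},\qquad 0.99\,(K+2)^2<20\,\Theta.
$$

This proves the bound on $k_*$. Finally, $\|R_{k_*}\|_F\le\mathtt{tol}+\xi\le1.01\,\mathtt{tol}$, and $X_{k_*}\succ0$ is the principal square root of $A-R_{k_*}$. ∎

**Remark 3.11.** The existence of an admissible shift does not depend on $A$. Let $\alpha=1500\sqrt n\,\varepsilon$ for (S) and $\alpha=(1500\,n\varepsilon)^2$ for (C). If $\alpha\le\frac12$ and $2800\,n^2\gamma_{n+1}\le1$, then every positive

$$
\delta\ge\max\{2\alpha\|A\|_2,\ 2800\,n\gamma_{n+1}\operatorname{tr}A\}
$$

is admissible. Choose $\delta$ and $\mathtt{tol}$ of the smallest admissible order. The backward error is then $O(n^{5/2}u)\|A\|_2$. With $\kappa=\kappa_2(A)$, and up to factors that depend only on $n$, the number of corrections is bounded as follows.

| Start | Shift $\delta/\lVert A\rVert_2$ | Bound in terms of $\kappa$ | Bound for all $A\succeq0$ |
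|---|---|---|---|
| (S) | $u_l$ | $\sqrt{1+u_l\kappa}\,\log(2+u_l/u)$ | $\sqrt{u_l/u}$ |
| (C) | $u_l^2+u$ | $\sqrt{1+(u_l^2+u)\kappa}\,\log(2+u_l^2/u)$ | $1+u_l/\sqrt u$ |

For IEEE single and double precision, $u_l/\sqrt u<6$.

**Remark 3.12.** The limiting accuracy in (ii) is $15.4\,\gamma_{n+1}\operatorname{tr}(A_\delta)/\sqrt\lambda$. As $\operatorname{tr}A_\delta=\operatorname{tr}A+n\delta$, this matches the bound of [10] for small shifts. Our numerical constants are not optimized. If $\varepsilon$ is given its worst-case value, they restrict $n$ severely. The proofs, however, use $\varepsilon$ only as a bound on the normwise errors actually committed.

### 3.4. Lower bounds

The first result shows that the constant in Theorem 3.8 cannot be increased under assumption (3.14).

**Proposition 3.13.** *Let $0<\gamma_{\rm eig}<\frac34<\theta$. There are a matrix $A\succ0$ with $\gamma_{\rm eig}\kappa_2(A)\le\theta$ and a decomposition satisfying (3.14) for which the unshifted refinement does not converge, even in exact arithmetic.*

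*Proof.* We may assume $\theta\le\frac45$. Take

$$
a=\gamma_{\rm eig}/\theta,\qquad z^2=(1-\theta)a,\qquad A=\operatorname{diag}(1,a),\qquad \hat Q=I,\qquad \hat\Lambda=\operatorname{diag}(1,z^2).
$$

Let $x_k$ be the $(2,2)$ entry of $X_k$, and put $v_k=(z-x_k)/(2z)$. Then

$$
v_0=0,\qquad v_{k+1}=v_k^2+c,\qquad c=-\frac{\theta}{4(1-\theta)}\in[-1,-\tfrac34).
$$

This map sends $[c,0]$ injectively into itself. Its only fixed point there is $v_*=(1-\sqrt{1-4c})/2<-\frac12$, which is repelling. A convergent orbit would have to reach $v_*$ in finitely many steps. By injectivity this would force $v_0=v_*$, a contradiction. ∎

The second result shows that the slowdown of start (S) beyond $\kappa_2(A)\approx1/u_l$ cannot be avoided by a better choice of the frozen matrix.

**Proposition 3.14.** *For $0<t\le u_l/2$, let*

$$
A(t)=\begin{bmatrix}1&1\\1&1+t\end{bmatrix}.
$$

*All these matrices round to the same lower precision matrix. Fix any $Z\succ0$, and let $\rho(t)$ be the spectral radius of the derivative of the iteration (2.1) for $A(t)$ at $A(t)^{1/2}$. If $\rho(u_l/2)\le1$, then for all $t$,*

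$$
\rho(t)\ge1-\frac{9}{\sqrt{u_l\,\kappa_2(A(t))}}.
$$

*Proof.* The derivative is $\mathcal I-\mathcal L_Z^{-1}\mathcal L_{A(t)^{1/2}}$, where $\mathcal I$ is the identity operator. The pencil $(\mathcal L_{A(t)^{1/2}},\mathcal L_Z)$ is symmetric definite. Its Rayleigh quotient at $vv^\top$ is $v^\top A(t)^{1/2}v/v^\top Zv$.

Hence $\rho(u_l/2)\le1$ forces $A(u_l/2)^{1/2}\preceq2Z$. Since $\det A(t)=t$ and $\|A(t)\|_2\le3$, this gives $\lambda_{\min}(Z)\ge\frac12\sqrt{u_l/6}$. Also $\lambda_{\min}(A(t))\le3/\kappa_2(A(t))$. The smallest eigenvalue of the pencil is therefore at most

$$
\frac{\lambda_{\min}(A(t))^{1/2}}{\lambda_{\min}(Z)}\le\frac{2\sqrt{18}}{\sqrt{u_l\,\kappa_2(A(t))}},
$$

and $2\sqrt{18}<9$. ∎

Consider any rule that selects $Z\succ0$ from the lower precision copy of $A$ and yields a stable fixed point for every positive definite $A$. By Proposition 3.14, its worst-case rate has at best the order proved for start (S). Start (C) escapes this bound because it reads $A$ in working precision.

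## 4. Conclusions

We have determined how conditioning limits mixed precision refinement of the symmetric matrix square root. Without a shift, the threshold is a backward error of $\frac34\lambda_{\min}(A)$. With a shift there is no threshold, and the refinement is backward stable on the whole semidefinite cone. Conditioning then affects only the number of steps. With the Cholesky start and $u\gtrsim u_l^2$, that number is bounded in terms of $n$ alone.

The analysis does not cover nonsymmetric matrices or $p$th roots, and Proposition 3.14 does not rule out faster nonstationary iterations. We have not run numerical experiments, so the best practical shift and the running times of the two starts remain to be determined.
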